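\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\operatorname{R}}
\newcommand{\nw}{\operatorname{nw}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Hull}{\operatorname{Hull}}
\newcommand{\Coll}{\operatorname{Coll}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\cont}{\mathfrak c}
\newcommand{\fcal}{\mathcal F}
\newcommand{\ucal}{\mathcal U}
\newcommand{\scal}{\mathcal S}

\title[Countable networks for definable spaces]
{Countable networks for definable spaces\\ satisfying $\RR(X)=\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

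\begin{document}

\begin{abstract}
Assume that there is a proper class of Woodin cardinals. We prove that a
regular space coded by projective sets, or more generally by universally Baire
sets, has a countable network unless it contains an uncountable discrete
subspace or an uncountable subspace of the Sorgenfrey line. Thus the strong
form of Tka\v cenko's question on weakly separated subspaces, and Gruenhage's
question on countable networks, have positive answers for all such spaces. For
Borel spaces the result is proved in ZFC. We show that the hypotheses are
needed, and we find a chain condition that characterizes countable net weight
among all regular spaces.
\end{abstract}

\maketitle

\section{Introduction}

For cardinal functions we follow \cite{J}, and for descriptive set theory
\cite{Ke}. Two further notions will be needed.

\begin{definition}
A \emph{pointed open set} of a space $X$ is a pair $(x,U)$ with $U$ open and
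$x\in U$. The pairs $(x,U)$ and $(y,V)$ are \emph{apart} if $x\notin V$ or
$y\notin U$. A subspace is \emph{weakly separated} if its points can be given
neighbourhoods so that the resulting pairs are pairwise apart. $\RR(X)$ is the
least infinite cardinal that bounds the sizes of the weakly separated
subspaces of $X$.
\end{definition}

\begin{definition}
A \emph{coded space} is a topological space $X$, whose points are elements of
$2^\omega$, together with a base $\{U_b:b\in B\}$, where $B\subset2^\omega$.
The space is called \emph{Borel} (\emph{coanalytic}, \emph{projective},
\emph{universally Baire}) if the sets $X$, $B$ and
\[
E=\{(x,b):b\in B,\ x\in U_b\}
\]
have this property.
\end{definition}

No connection is assumed between the topology of $X$ and that of $2^\omega$.
The Sorgenfrey line, the Niemytzki plane and the split interval are Borel
spaces. So is any family of real functions $f(x,\cdot)$, injectively
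parametrized by a Borel function $f$ of two real variables, with the topology
of pointwise convergence. By a \emph{Sorgenfrey Cantor set} we mean a space
homeomorphic to a subspace of the Sorgenfrey line that is a Cantor set in the
usual topology of $\mathbb R$.

Clearly $\RR(X)\le\nw(X)$. Tka\v cenko \cite{Tk} asked whether
$\RR(X)=\omega$, or at least $\RR(X^\omega)=\omega$, implies $\nw(X)=\omega$.
Under CH there are first countable regular counterexamples to both versions,
see \cite{JSS1} and \cite{T1}. A positive answer to the second version under
PFA is stated in \cite{T1} without proof. Juh\'asz, Soukup and
Szentmikl\'ossy \cite{JSS2} proved that a Hausdorff space $X$ with
$\RR(X^\omega)=\omega$ has a countable network in some c.c.c.\ extension, and
that consistently no fixed finite power of $X$ suffices for this.

The two standard examples of uncountable weakly separated spaces are discrete
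spaces and subspaces of the Sorgenfrey line. Gruenhage \cite{G1,G2} asked
whether, consistently, these are the only obstacles to a countable network in
a regular space. He showed that under PFA this is true for cometrizable
spaces. Todor\v cevi\'c \cite{T3} proved in ZFC a theorem of the same kind for
compact sets of Baire class one functions. Recent positive results on
subspaces of function spaces are in \cite{Re}. For arbitrary regular spaces
Gruenhage's question has a negative answer, by Moore's L-space \cite{Mo}.

The counterexamples just mentioned depend on arbitrary choices, such as a
well-ordering of the reals or a ladder system on $\omega_1$. Our main result
shows that this is unavoidable. If there is a proper class of Woodin
cardinals, then \emph{both questions have positive answers for every regular
universally Baire space}. This includes every regular space coded in
$L(\mathbb R)$. Neither powers nor generic extensions occur in the conclusion.
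The proof also shows that such a space is separable whenever it has countable
spread, so in particular whenever it is hereditarily Lindel\"of. The theorem
does not decide Tka\v cenko's question for spaces without a definition.

In section \ref{sc:borel} we remove the large cardinals for Borel spaces; as
far as we know, even this case is new. We also obtain there a three-element
basis for the uncountable definable regular spaces. Section \ref{sc:sharp}
shows that the hypotheses of the main result cannot be omitted. In section
\ref{sc:all} we prove in ZFC that an arbitrary regular space has a countable
network if and only if it satisfies a $\sigma$-finite version of
$\RR(X)=\omega$.

The tools have several sources. The treatment of names as virtual points of a
definable structure goes back to Solovay \cite{So} and is developed in
\cite{LZ}. Iterating a measure to bring an uncountable object from a generic
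extension down to the ground model is familiar from Woodin's absoluteness
arguments, see \cite{La}. The use of an $(\omega,1)$-morass in place of
Martin's Axiom is due to Velleman \cite{Ve}. The Borel case rests on the
dichotomy of Kechris, Solecki and Todor\v cevi\'c \cite{KST}.

\section{The main result}\label{sc:main}

\begin{theorem}\label{tm:main}
Assume that there is a proper class of Woodin cardinals. For a regular
universally Baire space $X$ the following are equivalent:
\begin{enumerate}
\item $\RR(X)=\omega$,
\item $\nw(X)=\omega$,
\item $X$ contains neither an uncountable discrete subspace nor a Sorgenfrey
Cantor set.
\end{enumerate}
Moreover, if $X$ has no uncountable discrete subspace, then $X$ is separable.
\end{theorem}

The implications $(2)\Rightarrow(1)\Rightarrow(3)$ hold in every space. The
rest of the proof has three parts. First we use Baire category to study Borel
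maps into $X$. Next we collapse a measurable cardinal and cover the
reinterpreted space by $\omega_1$ many ``patches'', which are continuous
images of Polish spaces when (3) holds. Finally we show that the patches have
only countably many different closures. Otherwise indiscernibles would produce
an uncountable discrete subspace in the ground model.

Write $\pr T$ for the projection of a tree $T$. Recall from \cite{FMW} that a
set $A$ of reals is universally Baire if for every cardinal $\lambda$ there
are trees $T,T'$ such that $A=\pr T$, and $\pr T$ and $\pr T'$ are
complementary in every extension by a poset of size at most $\lambda$. In such
an extension $A^*$ denotes $\pr T$. We shall use the following theorems of
Martin, Steel and Woodin, valid when there is a proper class of Woodin
cardinals; see \cite{La} and \cite{St}.
\begin{itemize}
\item[(W1)] Universally Baire sets have the Baire property and the perfect set
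property. They include all sets of reals in $L(\mathbb R)$, and they are closed
under countable Boolean operations, Borel preimages and projections. Every
universally Baire relation is uniformized by a universally Baire function.
\item[(W2)] If $A_1,\dots,A_n$ are universally Baire, then for every set
generic extension $W$ we have
$(H(\omega_1),\in,A_1,\dots,A_n)\prec(H(\omega_1)^W,\in,A_1^*,\dots,A_n^*)$.
\end{itemize}

The first three lemmas will also be used in section \ref{sc:borel}. So until
the end of lemma \ref{lm:thick}, \emph{admissible} means either ``Borel'', or
``universally Baire'' in the presence of a proper class of Woodin cardinals,
and $X$ is a regular admissible space. In both cases the following hold.
\begin{itemize}
\item[(A1)] Admissible sets have the Baire property and are closed under
countable Boolean operations, Borel preimages and the quantifiers ``for
comeager many'' and ``for non-meager many''.
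\item[(A2)] Let $Z$ be Polish and let $R\subset Z\times2^\omega$ be admissible
with non-meager projection to $Z$. Then there are a non-empty open
$O\subset Z$, a dense $G_\delta$ set $C\subset O$ and a continuous
$b:C\to2^\omega$ with $(z,b(z))\in R$ for all $z\in C$.
\end{itemize}
For Borel sets these follow from the theorems of Montgomery--Novikov and
Jankov--von Neumann \cite[16.1, 18.1]{Ke}, and for universally Baire sets from
(W1). A Borel map into $X$ means a Borel map into $2^\omega$ with range in
$X$. We order $2^\omega$ lexicographically and identify it with the middle
thirds set. The first lemma is a standard variant of Mycielski's theorem.

\begin{lemma}\label{lm:fusion}
Let $O$ be a non-empty Polish space without isolated points and let
$C\subset O$ be comeager. Suppose that $D\subset O\times O$ has the Baire
property and is non-meager in $O'\times O'$ for each non-empty open
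$O'\subset O$. Then there is a continuous injection $e:2^\omega\to C$ such
that $(e(s),e(t))\in D$ whenever $s<t$.
\end{lemma}

\begin{proof}
Let $D'$ be the largest open set in which $D$ is comeager. It meets every
non-empty open square. Choose decreasing sequences of dense open sets
$C_n\subset O$ and $D_n\subset O\times O$ with $\bigcap_n C_n\subset C$ and
$D'\cap\bigcap_n D_n\subset D$, and fix a complete metric on $O$. Starting
with $O_\emptyset=O$, choose by recursion non-empty open sets $O_\sigma$,
$\sigma\in2^{<\omega}$, such that
\begin{itemize}
\item $O_{\sigma0}$ and $O_{\sigma1}$ are disjoint, their closures lie in
$O_\sigma$, and $O_{\sigma0}\times O_{\sigma1}\subset D'$;
\item if $|\sigma|=n>0$, then $O_\sigma\subset C_n$, the diameter of
$O_\sigma$ is at most $2^{-n}$, and $O_\sigma\times O_\tau\subset D_n$ for
all $\tau\in 2^n\setminus\{\sigma\}$.
\end{itemize}
Let $e(s)$ be the only point of $\bigcap_nO_{s\rest n}$.
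\end{proof}

\begin{lemma}\label{lm:sorg}
Suppose that $s\mapsto y_s$ is a Borel map from $2^\omega$ to $X$, and each
$y_s$ has an open neighbourhood $V_s$ which contains no $y_t$ with $t>s$. Then
$X$ contains a discrete subspace of size $\cont$ or a Sorgenfrey Cantor set.
\end{lemma}

\begin{proof}
We ignore the countably many $s$ that are not limits from the left. Call $s$
\emph{good} if for each $b$ with $y_s\in U_b$ there is $s'<s$ such that
$y_t\in U_b$ for comeager many $t\in(s',s)$.

Suppose first that the set of points which are not good is non-meager. By (A1)
and (A2) we get $O$, $C$ and a continuous function $b$ such that, for
$s\in C$, we have $y_s\in U_{b(s)}$ and the set $\{t:y_t\notin U_{b(s)}\}$ is
non-meager in every interval $(s',s)$. By the Kuratowski--Ulam theorem, lemma
\ref{lm:fusion} applies to
\[
D=\{(t,s)\in O\times C:t<s,\ y_t\notin U_{b(s)}\}.
\]
It gives a Cantor set $P\subset C$ with $(t,s)\in D$ for all $t<s$ in $P$. The
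sets $U_{b(s)}\cap V_s$ show that $\{y_s:s\in P\}$ is discrete.

Now suppose that the set $C$ of good points is comeager. We claim that
\begin{equation}\tag{\dag}
\text{if $s\in C$ and $y_s\in U$, $U$ open, then $y[C\cap(s',s]]\subset U$ for
some $s'<s$.}
\end{equation}
Indeed, take a basic open $V$ with $y_s\in V\subset\cl V\subset U$, and $s'<s$
such that $y_t\in V$ for comeager many $t\in(s',s)$. If $r\in C\cap(s',s)$,
then every neighbourhood of $y_r$ contains $y_t$ for non-meager many
$t\in(s',s)$, so it meets $V$. Hence $y_r\in\cl V$.

Let $D$ be the union of all open rectangles $I\times J$ such that $I<J$ and
$\cl{y[I\cap C]}$ is disjoint from $y[J\cap C]$. If $s<t$ are in $C$, then
$y_s$ and $y_t$ have disjoint neighbourhoods. So by (\dag), $D$ contains
$(s',s)\times(t',t)$ for some $s'<s\le t'<t$. Therefore $D$ meets every
non-empty open square, and lemma \ref{lm:fusion} gives a Cantor set
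$P\subset C$ with $(s,t)\in D$ for all $s<t$ in $P$.

Fix $a\in\mathbb R$ and put $P_a=P\cap(-\infty,a]$. The set $y[P_a]$ is open in
$y[P]$, because of the neighbourhoods $V_s$. If $t\in P\setminus P_a$, then the
compact set $P_a\times\{t\}$ is covered by finitely many of the rectangles
$I\times J$ with $t\in J$, so $y_t\notin\cl{y[P_a]}$. Thus $y[P_a]$ is clopen
in $y[P]$. Together with (\dag) this shows that the sets $y[P\cap(a,s]]$ form
a base of $y[P]$. After a reflection of the line we see that $y[P]$ is a
Sorgenfrey Cantor set.
\end{proof}

\begin{definition}
Let $Z$ be a Polish space and $\xi:Z\to X$. A point $z\in Z$ is \emph{thick} if
for every open $U\ni\xi(z)$ the set $\xi^{-1}U$ is non-meager in every
neighbourhood of $z$. It is \emph{full} if for every open $U\ni\xi(z)$ the set
$\xi^{-1}U$ is comeager in some neighbourhood of $z$.
\end{definition}

Isolated points are full, and full points are thick. The definition gives at
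once:
\begin{equation}\tag{\ddag}
\parbox{0.85\textwidth}{if $F\subset X$ is closed and $\xi^{-1}F$ is comeager
in an open set $O$, then $\xi(z)\in F$ for every thick $z\in O$.}
\end{equation}
Since $X$ is regular, it follows that the restriction of $\xi$ to the set of
full points is continuous.

\begin{lemma}\label{lm:thick}
Suppose that $X$ has no discrete subspace of size $\cont$, and let
$\xi:Z\to X$ be Borel.
\begin{enumerate}
\item[(a)] Comeager many points of $Z$ are thick.
\item[(b)] If $X$ contains no Sorgenfrey Cantor set, then comeager many points
of $Z$ are full.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Assume not. As $Z$ is second countable, there is an open set $O_0$ such
that for non-meager many $z\in O_0$ some $U_b\ni\xi(z)$ has a preimage that is
meager in $O_0$. By (A1) and (A2) we get $O\subset O_0$, $C$ and a continuous
function $b$ such that $b(z)$ is a witness for each $z\in C$. The set $O$ has
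no isolated points. By the Kuratowski--Ulam theorem
\[
D=\{(z,z')\in C\times C:\xi(z')\notin U_{b(z)}\text{ and }
\xi(z)\notin U_{b(z')}\}
\]
is comeager in $O\times O$. So lemma \ref{lm:fusion} yields a discrete subspace
of size $\cont$.

(b) Assume not. Again we get $O$, $C$ and $b$, now such that for $z\in C$ we
have $\xi(z)\in U_{b(z)}$ and $\xi^{-1}(X\setminus U_{b(z)})$ is non-meager in
every neighbourhood of $z$. Lemma \ref{lm:fusion} applies to
$D=\{(z,z')\in C\times O:\xi(z')\notin U_{b(z)}\}$. If $e$ is the resulting
map, then $y_s=\xi(e(s))$ and $V_s=U_{b(e(s))}$ satisfy the assumptions of
lemma \ref{lm:sorg}, a contradiction.
\end{proof}

From now on $X$ is as in theorem \ref{tm:main}, and \emph{$X$ has no
uncountable discrete subspace}. Fix a measurable cardinal $\kappa$, and let
$W$ be a generic extension of $V$ by $\Coll(\omega,{<}\kappa)$. Put
\[
K=\{(x,b)\in X\times B:x\in\cl{U_b}\}.
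\]
This set is universally Baire by (W1). Fix trees $T$, $T'$ and $T_E$ that
project to $K$, to the complement of $K$, and to $E$, and that witness universal
Baireness for posets of size at most $\kappa$. By (W2), in $W$ the sets
$X^*,B^*,E^*$ code a regular space, and $K^*$ is its closure relation. We keep
the notation $U_b$ for its basic open sets. Also by (W2), the conclusions of
lemma \ref{lm:thick} hold in $W$ for maps into $X^*$ that are continuous into
$2^\omega$, and the preimage of each $U_b$ under such a map has the Baire
property.

All posets will have a largest element. For a poset $Q\in V_\kappa$ let
$\Gamma(Q)$ be the set of those filters in $W$ that are $Q$-generic over $V$.
In $W$ this is a Polish space, with the sets $[q]=\{g:q\in g\}$ as a base. If
$h\in\Gamma(R)$, then $g\times h$ is generic over $V$ for comeager many
$g\in\Gamma(Q)$.

Call a set \emph{old} if it is definable in $W$ from parameters in $V$. We
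recall the basic properties of the collapse \cite{So}. We have
$\kappa=\omega_1^W$, and every real of $W$ equals $\dot x^g$ for some
$Q\in V_\kappa$, some $Q$-name $\dot x\in V_\kappa$ and some $g\in\Gamma(Q)$.
Moreover $W$ is a $\Coll(\omega,{<}\kappa)$-generic extension of each such
$V[g]$. Since the collapse is homogeneous, it follows that
\begin{equation}\tag{$*$}
\text{every old subset of $\Gamma(Q)$ is clopen.}
\end{equation}
It also follows that statements about $W$ with parameters in $V$ are decided
in $V$. So we may carry out recursions on definitions of old sets inside $V$.

\begin{definition}
A \emph{virtual real} is a pair $\rho=(Q,\dot x)\in V_\kappa$, where $\dot x$
is a $Q$-name for an element of $2^\omega$. Its \emph{range} is
$\ran\rho=\{\dot x^g:g\in\Gamma(Q)\}$. For $q\in Q$, the \emph{restriction}
$\rho\rest q$ is obtained by replacing $Q$ with the set of conditions below
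$q$. If $\ran\rho\subset X^*$, then $\rho$ is a \emph{virtual point} and
$\ran\rho$ is a \emph{patch}.
\end{definition}

By $(*)$, every old set of reals is a union of ranges of virtual reals. In
particular the patches cover $X^*$.

\begin{lemma}\label{lm:patch}
Let $\rho=(Q,\dot x)$ be a virtual point. The following hold in $W$.
\begin{enumerate}
\item[(a)] A closed set that contains $\dot x^g$ for comeager many
$g\in\Gamma(Q)$ contains $\ran\rho$.
\item[(b)] If $O$ is open and $\dot x^g\in O$, then
$\cl{\ran(\rho\rest q)}\subset O$ for some $q\in Q$.
\item[(c)] If, in $V$, the space $X$ contains no Sorgenfrey Cantor set, then
in {\rm(b)} we can take $q\in g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the map $g\mapsto\dot x^g$. Its set of thick points is comeager and
old, so by $(*)$ it is all of $\Gamma(Q)$. Now (a) follows from (\ddag). For
(b), take $b$ with $\dot x^g\in U_b\subset\cl{U_b}\subset O$. The preimage of
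$U_b$ is non-meager and has the Baire property, so it is comeager in some
$[q]$. Then $\ran(\rho\rest q)\subset\cl{U_b}$ by (\ddag). Under the assumption
of (c) the same reasoning shows that all points are full, so $q$ can be chosen
in $g$.
\end{proof}

\begin{definition}
A \emph{couple} is a pair $(\rho,\upsilon)$ of virtual reals such that
$\ran\upsilon\subset B^*$ and $\ran\rho\subset U_b$ for every
$b\in\ran\upsilon$.
\end{definition}

\begin{lemma}\label{lm:couple}
If $C$ and $C'$ are old closed subsets of $X^*$ and $C\not\subset C'$, then
there is a couple $(\rho,\upsilon)$ such that $\ran\rho\subset C$ and
$\cl{U_b}\cap C'=\emptyset$ for every $b\in\ran\upsilon$.
\end{lemma}

\begin{proof}
Pick $x\in C\setminus C'$ and $b$ with $x\in U_b$ and
$\cl{U_b}\cap C'=\emptyset$. There is a patch that contains $x$ and lies in
$C$. By lemma \ref{lm:patch}(b) there is a virtual point $\rho$ with
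$\ran\rho\subset C\cap U_b$. The set of all $b'\in B^*$ with
$\ran\rho\subset U_{b'}$ and $\cl{U_{b'}}\cap C'=\emptyset$ is old and
non-empty. So it contains the range of a virtual real $\upsilon$.
\end{proof}

A \emph{$\kappa$-sequence} will mean a sequence
$\langle(\rho_\alpha,\upsilon_\alpha):\alpha<\kappa\rangle\in V$ of couples.
We write $\rho_\alpha=(Q_\alpha,\dot x_\alpha)$ and
$\upsilon_\alpha=(R_\alpha,\dot b_\alpha)$. A \emph{refinement} is obtained by
passing, in $V$, to a subsequence of length $\kappa$ and restricting the
virtual reals that occur in it. For $p\in Q_\alpha$ and $q\in R_\beta$ write
\[
p\lhd q\quad\text{if}\quad(p,q)\Vdash_{Q_\alpha\times R_\beta}
(\dot x_\alpha,\dot b_\beta)\in\pr T.
\]
If $p\lhd q$ fails, then some extension of $(p,q)$ forces
$(\dot x_\alpha,\dot b_\beta)\in\pr T'$. The sequence is \emph{positive} if
$1_{Q_\alpha}\lhd1_{R_\beta}$ whenever $\alpha<\beta$, and \emph{co-positive}
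if this holds whenever $\alpha>\beta$. By lemma \ref{lm:patch}(a), a positive
sequence satisfies
\begin{equation}\tag{$**$}
\ran\rho_\alpha\subset\cl{U_b}\quad\text{for all $\alpha<\beta$ and
$b\in\ran\upsilon_\beta$.}
\end{equation}

The next lemma is the main step. In its proof we use an $(\omega,1)$-morass,
which exists in ZFC by \cite{Ve}. In the form given in \cite{T4}, this is a
sequence of families $\fcal_k$ of finite subsets of $\omega_1$, together with
natural numbers $m_k$ and $r_k$, such that:
\begin{itemize}
\item[(M1)] $\fcal_0$ consists of the singletons, all members of $\fcal_k$ have
size $m_k$, and every finite subset of $\omega_1$ is contained in a member of
some $\fcal_k$;
\item[(M2)] if $F,F'\in\fcal_k$, then $F\cap F'$ is an initial segment of both
$F$ and $F'$;
\item[(M3)] every $F\in\fcal_{k+1}$ is the union of two sets
$F_0,F_1\in\fcal_k$ with $|F_0\cap F_1|=r_k$ and
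$F_0\cap F_1<F_0\setminus F_1<F_1\setminus F_0$.
\end{itemize}
It follows that every finite set is contained in members of $\fcal_k$ for
arbitrarily large $k$, and that every $\fcal_k$ covers $\omega_1$.

\begin{lemma}\label{lm:key}
Every $\kappa$-sequence has a positive refinement.
\end{lemma}

\begin{proof}
We work in $V$. Suppose that no refinement of a given $\kappa$-sequence is
positive. If some refinement is co-positive, we pass to it. So we may assume
that we are in one of two cases:
\begin{itemize}
\item[] \emph{Case 1.} The sequence is co-positive.
\item[] \emph{Case 2.} No refinement of the sequence is co-positive.
\end{itemize}
In both cases we shall construct an uncountable discrete subspace of $X$.

Fix a normal measure $\ucal$ on $\kappa$ and a large regular $\theta$. Let
$\mathfrak A$ be $(H(\theta),\in)$ expanded by a well-ordering and by constants
for $\ucal$, the three trees and the $\kappa$-sequence. Let $\Hull(A)$ be the
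elementary submodel of all elements definable in $\mathfrak A$ from parameters
in $A$. By normality the set
\[
H=\{\alpha<\kappa:\alpha\in A\text{ for all }A\in\ucal\cap\Hull(\alpha)\}
\]
belongs to $\ucal$. Suppose that $\alpha_1<\dots<\alpha_n$ are in $H$ and
$z\in\Hull(\alpha_1)$. Applying the definition of $H$ to
$\alpha_n,\dots,\alpha_1$ in turn, we obtain in $\mathfrak A$
\begin{equation}\tag{I}
\varphi(z,\alpha_1,\dots,\alpha_n)\iff
\forall^{\ucal}\beta_1\dots\forall^{\ucal}\beta_n\
\varphi(z,\beta_1,\dots,\beta_n)
\end{equation}
for every formula $\varphi$. Here $\forall^\ucal$ means ``for $\ucal$-almost
all''. In particular the elements of $H$ are indiscernible over smaller
ordinals. We identify finite sets of ordinals with their increasing
enumerations.

\begin{claim}\label{cl:low}
Let $a<c$ be finite subsets of $H$ with $\max a=\alpha$, and let $t$ be a
Skolem term with $z=t(a,c)\in Q_\alpha\cup R_\alpha$. Then $z\in\Hull(a)$, and
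$z=t(a,c')$ for every $c'\subset H$ with $a<c'$ and $|c'|=|c|$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $\delta\in H$ be above $\alpha$. The cardinal $|Q_\alpha\cup R_\alpha|$ is
below $\kappa$ and lies in $\Hull(\delta)$, so it is below $\delta$ by the
definition of $H$. Hence $Q_\alpha\cup R_\alpha\subset\Hull(\delta)$, and we may
use $z$ as a parameter in (I). It follows that $z$ is the value of $t(a,\cdot)$
on $\ucal$-almost all tuples, so $z\in\Hull(a)$. A second application of (I)
gives $z=t(a,c')$.
\end{proof}

\begin{claim}\label{cl:fresh}
Let $F\subset H$ be finite, $\beta\in F$, $\alpha\in H\setminus F$ and
$\alpha<\beta$. If $q\in R_\beta\cap\Hull(F)$, then no $p\in Q_\alpha$
satisfies $p\lhd q$. In Case 2 it is also true that if
$p\in Q_\beta\cap\Hull(F)$, then no $q\in R_\alpha$ satisfies $p\lhd q$.
\end{claim}

\begin{proof}[Proof of the claim]
By claim \ref{cl:low} we may assume that $\beta=\max F$. Write $F=a\cup c$ with
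$a<\alpha<c$, and $q=t(a,c)$. Suppose that $p\lhd q$ for some
$p\in Q_\alpha$. By elementarity there is such a $p$ in
$\Hull(F\cup\{\alpha\})$, and by claim \ref{cl:low} it has the form
$s(a,\alpha)$ for a Skolem term $s$. By indiscernibility,
\[
s(a,\alpha')\in Q_{\alpha'},\qquad t(a,c')\in R_{\max c'},\qquad
s(a,\alpha')\lhd t(a,c')
\]
whenever $a<\alpha'<c'$ are taken from $H$ and $|c'|=|c|$.

Choose sets $c_\gamma\subset H$ of size $|c|$, for $\gamma<\kappa$, with
$a<c_\gamma<c_\delta$ whenever $\gamma<\delta$. Put
$\beta_\gamma=\max c_\gamma$. Then the couples
\[
\bigl(\rho_{\beta_\gamma}\rest s(a,\beta_\gamma),\
\upsilon_{\beta_\gamma}\rest t(a,c_\gamma)\bigr),\qquad\gamma<\kappa,
\]
form a positive refinement, contrary to our assumption. The second statement
is proved in the same way with the roles of the posets $Q$ and $R$ exchanged,
which would give a co-positive refinement.
\end{proof}

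Let $I$ be the set of the first $\omega_1$ elements of $H$, and transfer the
morass to $I$. For a finite $F\subset I$, an \emph{$F$-condition} is a family
$\langle(p_\alpha,q_\alpha):\alpha\in F\rangle$ with
$(p_\alpha,q_\alpha)\in Q_\alpha\times R_\alpha$ such that for all
$\alpha<\beta$ in $F$
\begin{align*}
(p_\alpha,q_\beta)&\Vdash(\dot x_\alpha,\dot b_\beta)\in\pr T',\\
(p_\beta,q_\alpha)&\Vdash(\dot x_\beta,\dot b_\alpha)\in\pr T'
\quad\text{if we are in Case 2.}
\end{align*}
These families are ordered by coordinatewise extension. Enumerate the Skolem
terms as $t_0,t_1,\dots$.

\begin{claim}\label{cl:morass}
There are Skolem terms $\sigma_k$ such that for every $k$ and every
$F\in\fcal_k$:
\begin{enumerate}
\item[(i)] $\sigma_k(F)=\langle(p_\alpha,q_\alpha):\alpha\in F\rangle$ is an
$F$-condition;
\item[(ii)] if $k>0$, then $\sigma_k(F)$ extends $\sigma_{k-1}(F_0)$ and
$\sigma_{k-1}(F_1)$;
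\item[(iii)] if $i<k$, $a\subset F$, $\alpha,\beta\in F$ and $t_i(a)$ is a
dense open subset of $Q_\alpha\times R_\beta$, then
$(p_\alpha,q_\beta)\in t_i(a)$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of the claim]
Let $\sigma_0(\{\alpha\})$ consist of the largest elements of $Q_\alpha$ and
$R_\alpha$. Suppose that $\sigma_k$ is given. By (M2) and claim \ref{cl:low},
\begin{equation}\tag{$\star$}
\text{$\sigma_k(F)$ and $\sigma_k(F')$ agree on $F\cap F'$ for all
$F,F'\in\fcal_k$.}
\end{equation}
By (M3) and indiscernibility, it is enough to find, for a single
$F=F_0\cup F_1\in\fcal_{k+1}$, an element of $\Hull(F)$ with the required
properties. We start with the family $\sigma_k(F_0)\cup\sigma_k(F_1)$. To make
it an $F$-condition we only have to deal with the pairs
$\alpha\in F_0\setminus F_1$, $\beta\in F_1\setminus F_0$.

We treat the ordinals $\alpha\in F_0\setminus F_1$ in increasing order, and
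preserve the following property. When the treatment of $\alpha$ begins, all
current conditions belong to $\Hull(F_1\cup(F_0\cap\alpha))$, except possibly
those with indices in $F_0\setminus\alpha$, which belong to $\Hull(F_0)$.

Given $\alpha$, consider each $\beta\in F_1\setminus F_0$ in turn. The current
$q_\beta$ has not yet been changed during the treatment of $\alpha$, and
$\alpha\notin F_1\cup(F_0\cap\alpha)$. So $p_\alpha\lhd q_\beta$ fails by claim
\ref{cl:fresh}. We extend $(p_\alpha,q_\beta)$ to force
$(\dot x_\alpha,\dot b_\beta)\in\pr T'$. In Case 2 we extend
$(p_\beta,q_\alpha)$ in the same way. By claim \ref{cl:low}, $p_\alpha$ and
$q_\alpha$ lie in $\Hull(F_0\cap(\alpha+1))$. So by elementarity the extensions
can be chosen in $\Hull(F_1\cup(F_0\cap(\alpha+1)))$, and our property is
preserved.

When all $\alpha$ have been treated we have an $F$-condition in $\Hull(F)$.
Finitely many further extensions inside $\Hull(F)$ ensure (iii).
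\end{proof}

By $(\star)$, the entry of $\sigma_k(F)$ at $\alpha$ depends only on $k$ and
$\alpha$. Call it $(p^k_\alpha,q^k_\alpha)$. By (ii) these conditions decrease
as $k$ grows. By (iii), for all $\alpha,\beta\in I$ the sequence
$\langle(p_\alpha^k,q_\beta^k):k<\omega\rangle$ meets every dense open subset
of $Q_\alpha\times R_\beta$ that lies in $\Hull(I)$. In particular it decides
all values of $\dot x_\alpha$ and $\dot b_\beta$, and so it defines reals
$x_\alpha,b_\beta\in V$.

Let $S$ be one of the trees $T,T',T_E$, and suppose that some
$(p^k_\alpha,q^k_\beta)$ forces $(\dot x_\alpha,\dot b_\beta)\in\pr S$. Then
$\Hull(I)$ contains a name for a witnessing branch of $S$. Our sequence decides
all initial segments of this name, and the decided values form a branch of $S$
in $V$. Hence $(x_\alpha,b_\beta)\in\pr S$.

As $(\rho_\alpha,\upsilon_\alpha)$ is a couple, every condition in
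$Q_\alpha\times R_\alpha$ forces $(\dot x_\alpha,\dot b_\alpha)\in\pr T_E$. So
$x_\alpha\in U_{b_\alpha}$ for $\alpha\in I$. Further,
\[
x_\alpha\notin\cl{U_{b_\beta}}\quad\text{for $\alpha<\beta$ in $I$.}
\]
In Case 2 this holds also for $\alpha>\beta$, so $\{x_\alpha:\alpha\in I\}$ is
discrete. In Case 1 we have $x_\beta\in\cl{U_{b_\alpha}}$ for all
$\alpha\le\beta$ in $I$. Let $\alpha'$ be the successor of $\alpha$ in $I$. Then
the open set $U_{b_\alpha}\setminus\cl{U_{b_{\alpha'}}}$ contains $x_\alpha$ and
no other $x_\beta$. In both cases $X$ has an uncountable discrete subspace, a
contradiction.
\end{proof}

\begin{lemma}\label{lm:countable}
In $W$ the family $\mathcal C$ of the closures of patches is countable.
\end{lemma}

\begin{proof}
Suppose not. The relation of having ranges with the same closure is an
equivalence relation on virtual points. It belongs to $V$, and there it has at
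least $\kappa$ classes.

We define a $\kappa$-sequence by recursion in $V$. Suppose that
$(\rho_\alpha,\upsilon_\alpha)$ is given for $\alpha<\gamma$. For each set
$J\in V$ of pairs $(\alpha,q)$ with $\alpha<\gamma$ and $q\in Q_\alpha$ put
\[
Z_J=\cl{\bigcup\{\ran(\rho_\alpha\rest q):(\alpha,q)\in J\}}.
\]
For $C\in\mathcal C$ the set $\{J:C\cap Z_J\ne\emptyset\}$ lies in $V$. As
$\kappa$ is inaccessible in $V$, there are fewer than $\kappa$ possibilities
for it. So there are $C_\gamma,C'_\gamma\in\mathcal C$ with
$C_\gamma\not\subset C_\gamma'$ which meet exactly the same sets $Z_J$. Let
$(\rho_\gamma,\upsilon_\gamma)$ be a couple given by lemma \ref{lm:couple} for
$C_\gamma$ and $C'_\gamma$.

By lemma \ref{lm:key} this sequence has a positive refinement
$\langle(\rho'_\gamma,\upsilon'_\gamma):\gamma\in A\rangle$, where
$A\in[\kappa]^\kappa$. For $\gamma\in A$ put
\[
Z_\gamma=\cl{\bigcup\{\ran\rho'_\alpha:\alpha\in A\cap\gamma\}}.
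\]
This is one of the sets $Z_J$ considered at stage $\gamma$. If
$b\in\ran\upsilon'_\gamma$, then $Z_\gamma\subset\cl{U_b}$ by $(**)$. Hence
$Z_\gamma$ is disjoint from $C'_\gamma$. By the choice of these sets it is then
disjoint from $C_\gamma$, and so from $\ran\rho_\gamma'$.

Thus, for every $\gamma\in A$, lemma \ref{lm:couple} applies to
$\cl{\ran\rho'_\gamma}$ and $Z_\gamma$. Let $(\rho''_\gamma,\upsilon''_\gamma)$
be the resulting couple. If $\alpha<\gamma$ are in $A$ and
$b\in\ran\upsilon''_\gamma$, then $\ran\rho''_\alpha$ is contained in
$Z_\gamma$, which is disjoint from $\cl{U_b}$. By $(**)$ no refinement of this
new $\kappa$-sequence is positive. This contradicts lemma \ref{lm:key}.
\end{proof}

\begin{proof}[Proof of theorem \ref{tm:main}]
Assume that $X$ has no uncountable discrete subspace. By lemma
\ref{lm:patch}(b), every non-empty open subset of $X^*$ contains a member of
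the countable family $\mathcal C$. So $X^*$ is separable in $W$, and by (W2)
$X$ is separable in $V$.

Now assume (3). By lemma \ref{lm:patch}(c), $\mathcal C$ is a network of $X^*$.
The same lemma shows that every patch is a continuous image of a Polish space,
so the members of $\mathcal C$ are separable. Hence the following statement
holds in $W$: there is a sequence of countable subsets of the space whose
closures form a network. It is a first order statement about
$(H(\omega_1)^W,\in,X^*,B^*,E^*)$. By (W2) it is true of $X$ in $V$, so
$\nw(X)=\omega$.
\end{proof}

Since countable net weight is preserved by countable products, the separation
of finite powers obtained in \cite[theorem 3.1]{JSS2} cannot occur among
definable spaces.

\begin{corollary}\label{cor:LR}
Assume that there is a proper class of Woodin cardinals, and let $X$ be a
regular space coded by sets in $L(\mathbb R)$. If $\RR(X)=\omega$, then
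$\RR(X^\omega)=\nw(X)=\omega$. If $X$ is hereditarily Lindel\"of, then $X$ is
separable.
\end{corollary}

\section{Borel spaces}\label{sc:borel}

For Borel spaces no large cardinals are needed, and the discrete subspace can
be taken of size $\cont$.

\begin{theorem}\label{tm:borel}
A regular Borel space either has a countable network, or it contains a
discrete subspace of size $\cont$ or a Sorgenfrey Cantor set.
\end{theorem}

We use the following result of \cite[6.2, 6.3]{KST}. There is a graph
$\mathbb G_0$ on $2^\omega$ with two properties. First, every
$\mathbb G_0$-independent set with the Baire property is meager. Second, if an
analytic graph on a Polish space has no Borel colouring with countably many
colours, then there is a continuous homomorphism from $\mathbb G_0$ to it.

\begin{proof}[Proof of theorem \ref{tm:borel}]
Suppose that $X$ contains neither of the two subspaces. Join two elements
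$(x,b)$ and $(x',b')$ of $E$ by an edge if $(x,U_b)$ and $(x',U_{b'})$ are
apart. This is a Borel graph on a standard Borel space. If $A\subset E$ is
independent and $N$ is the projection of $A$ to $X$, then $x\in N\subset U_b$
for all $(x,b)\in A$. So it suffices to show that the graph has a colouring
with countably many colours.

Otherwise there is a Borel homomorphism $z\mapsto(\xi(z),b(z))$ from
$\mathbb G_0$ to our graph. By lemma \ref{lm:thick}(b) there is a dense
$G_\delta$ set $C\subset2^\omega$ on which $\xi$ is continuous as a map into
the space $X$. For a clopen set $O\subset2^\omega$ put
\[
C_O=\{z\in O\cap C:\xi[O\cap C]\subset U_{b(z)}\}.
\]
By continuity these countably many sets cover $C$. Each of them is coanalytic,
so it has the Baire property. If $z,z'\in C_O$, then $\xi(z)\in U_{b(z')}$ and
$\xi(z')\in U_{b(z)}$. Hence $C_O$ is $\mathbb G_0$-independent, and so it is
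meager. This is impossible, since $C$ is comeager.
\end{proof}

Lemma \ref{lm:thick} also gives the definable form of the three-element basis
conjecture for regular spaces, which is discussed in \cite{GM}.

\begin{corollary}
Every uncountable regular Borel space contains a copy of the Cantor set, a
Sorgenfrey Cantor set, or a discrete subspace of size $\cont$. If there is a
proper class of Woodin cardinals, the same holds for universally Baire spaces.
\end{corollary}

\begin{proof}
By the perfect set property there is a continuous injection
$\xi:2^\omega\to2^\omega$ with range in $X$. If the last two alternatives fail,
then by lemma \ref{lm:thick}(b) $\xi$ is continuous into the space $X$ on a
comeager set. Hence it is continuous on a Cantor set, and on that set it is a
homeomorphism by compactness.
\end{proof}

\section{Sharpness of the main result}\label{sc:sharp}

We now examine the hypotheses of theorem \ref{tm:main}. Moore's L-space
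\cite{Mo} is hereditarily Lindel\"of and has no uncountable separable subspace.
So it satisfies (3) and is not separable. Therefore definability cannot be
dropped, in any model, from $(3)\Rightarrow(2)$ or from the last assertion of
the theorem. The CH examples of \cite{JSS1} and \cite{T1} show that it cannot
be dropped from $(1)\Rightarrow(2)$ either.

These CH examples are first countable and Lindel\"of, so their size and weight
are at most $\cont$, and they can be coded by sets of reals. If $V=L$, then the
codes belong to $L(\mathbb R)$. Thus corollary \ref{cor:LR} is not provable in
ZFC alone.

Next we show that regularity is needed, even for Borel spaces and even if all
powers are taken into account. The example is a topological version of a poset
of Todor\v cevi\'c \cite{T2}. For a Hausdorff ZFC example satisfying a stronger
chain condition see \cite{DJ}.

\begin{theorem}
There is a Hausdorff Borel space $X$ with $\RR(X^\omega)=\omega<\nw(X)$.
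\end{theorem}

\begin{proof}
In this proof, convergence and accumulation refer to the Cantor topology. Call
$S\subset2^\omega$ a \emph{sequence at $x$} if $x$ is the only accumulation
point of $S$ and $x\notin S$. Let $X$ be $2^\omega$ with the base consisting of
the sets $O\setminus(S_1\cup\dots\cup S_n)$, where $O$ is clopen and each $S_i$
is a sequence at some point. This is a Hausdorff Borel space. The sets
$O\setminus S$, with $x\in O$ and $S$ a sequence at $x$, form a neighbourhood
base at $x$.

Let $\mathcal N$ be a countable family of subsets of $X$. All but countably many
points are accumulation points of every member of $\mathcal N$ that contains
them. For such a point $x$ there is a sequence $S$ at $x$ which meets all these
members. The neighbourhood $X\setminus S$ of $x$ shows that $\mathcal N$ is not
a network.

It remains to show that $\RR(X^n)=\omega$ for each finite $n$. Let
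$x_\alpha\in X^n$ have the neighbourhood
$\prod_{i<n}(O_i^\alpha\setminus S_i^\alpha)$, for $\alpha<\omega_1$, where
$S_i^\alpha$ is a sequence at $x_\alpha(i)$. After thinning out we may assume
that $O_i^\alpha$ does not depend on $\alpha$, that each function
$\alpha\mapsto x_\alpha(i)$ is constant or injective, and that
$x_\beta(i)\notin S_i^\alpha$ for $\alpha<\beta$.

Choose $\alpha_0<\alpha_1<\dots$ such that $x_{\alpha_k}$ converges to some
$y$. Take $\beta$ above all $\alpha_k$ with $x_\beta(i)\ne y(i)$ for each
injective coordinate $i$. Then $x_{\alpha_k}(i)\notin S_i^\beta$ for all $i<n$
and all large $k$. So for large $k$ the pointed open sets with indices
$\alpha_k$ and $\beta$ are not apart.
\end{proof}

Finally, the discrete subspace in theorem \ref{tm:main} cannot be required to
have size $\cont$, as it could in theorem \ref{tm:borel}.

\begin{theorem}
There is a coanalytic metrizable space of net weight $\omega_1$ which contains
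no Sorgenfrey Cantor set and no discrete subspace of size greater than
$\omega_1$.
\end{theorem}

\begin{proof}
Let $X$ be the set of codes of well-orderings of $\omega$, and let $|x|$ be the
order type of $x\in X$. The sets $\{x\in X\cap O:|x|=|y|\}$, with $y\in X$ and
$O$ clopen, form a coanalytically coded base. The resulting space is the
topological sum of $\omega_1$ non-empty separable metrizable spaces, and all
the assertions follow.
\end{proof}

\section{A chain condition for arbitrary spaces}\label{sc:all}

The condition $\RR(X)=\omega$ is the countable chain condition for the relation
of being apart. In this section we show that the corresponding $\sigma$-finite
chain condition characterizes countable net weight. No definability or
set-theoretic assumption is used.

\begin{theorem}\label{tm:finite}
For a regular space $X$ the following are equivalent:
\begin{enumerate}
\item $\nw(X)=\omega$,
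\item the pointed open sets of $X$ can be divided into countably many classes,
none of which contains an infinite pairwise apart family.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\mathcal N$ is a countable network, then the classes
$\{(x,U):x\in N\subset U\}$, $N\in\mathcal N$, witness (2).

Assume (2), and note that it implies $\RR(X)=\omega$. Consider the triples
$t=(x,V,U)$, where $V,U$ are open and $x\in V\subset\cl V\subset U$. Call a set
$\scal$ of triples \emph{small} if there is a countable family $\mathcal N$ such
that for each $(x,V,U)\in\scal$ some $N\in\mathcal N$ satisfies
$x\in N\subset U$. The small sets form a $\sigma$-ideal. If (1) fails, then by
regularity the set of all triples is not small. So there is a non-small set
$\scal_0$ of triples whose pairs $(x,V)$ all lie in one class.

For $t=(x,V,U)\in\scal$, let $\scal(t)$ be the set of those
$(x',V',U')\in\scal$ for which $(x',V')$ is apart from $(x,V)$. Suppose that
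every non-small $\scal\subset\scal_0$ has an element $t$ with $\scal(t)$
non-small. Then by iterating we obtain an infinite pairwise apart family in one
class. Hence there is a non-small $\scal\subset\scal_0$ such that $\scal(t)$ is
small for every $t\in\scal$.

By recursion on $\alpha<\omega_1$ choose triples
$t_\alpha=(x_\alpha,V_\alpha,U_\alpha)$ and
$t'_\alpha=(x'_\alpha,V'_\alpha,U'_\alpha)$ in
\[
\scal_\alpha'=\scal\setminus\bigcup_{\beta<\alpha}
\bigl(\scal(t_\beta)\cup\scal(t'_\beta)\bigr)
\]
such that $x'_\alpha\notin U_\alpha$. This is possible, since otherwise the set
of all points occurring in $\scal'_\alpha$ would by itself witness that
$\scal'_\alpha$ is small. If $\alpha\ne\beta$, then $(x_\alpha,V_\alpha)$ and
$(x'_\beta,V'_\beta)$ are not apart, so $x'_\beta\in V_\alpha$. Therefore
$X\setminus\cl{V_\alpha}$ contains $x'_\alpha$ and no other $x'_\beta$. We have
found an uncountable discrete subspace, which contradicts $\RR(X)=\omega$.
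\end{proof}

We end with two questions that our arguments leave open. The last assertion of
theorem \ref{tm:main} applies to every universally Baire subspace of $X$, but
it gives no information about the other subspaces.

\begin{problem}
Is every regular Borel space of countable spread hereditarily separable and
hereditarily Lindel\"of? Is this true for universally Baire spaces if there is
a proper class of Woodin cardinals?
\end{problem}

\begin{problem}
What is the consistency strength of the statement that every regular projective
space $X$ with $\RR(X)=\omega$ has a countable network?
\end{problem}

\end{document}
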